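\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill $\square$ \smallbreak}

\begin{document}

\title{Optimal Periodic Exploration of Anonymous Graphs\\ with One Bit of Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider {\em periodic exploration} of anonymous graphs by a finite automaton: the port numbers of the graph may be chosen in advance, and the automaton must then visit every node again and again. The question, raised by Ilcinkas, is how short a period can be guaranteed in all graphs with $n$ nodes. The best upper bound known was $3.5n$, while trees require $2n-2$.

We prove that the answer is exactly $2n-2$, and that it is attained by an automaton with {\em two states}. Since one state is known to require a period of $2.8n-O(1)$, both the period and the memory are optimal.

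We also show that, with seven bits of memory, the same period is achieved in a {\em self-stabilizing} way: from any node, entry port and state, the automaton is on its tour after at most $35$ moves. The port numbers are computed in polynomial time.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\em Periodic exploration} is the task of a mobile agent that has to visit all the nodes of a graph over and over, as when the sites of a network must be inspected at regular intervals. In an {\em anonymous} graph the nodes have no names, and the agent navigates only by the {\em port numbers} that distinguish the edges at each node. If an adversary chooses these numbers, no finite automaton can explore all graphs \cite{Bu78,Ro80}; the memory required for graphs with $n$ nodes is $\Theta(\log n)$ bits \cite{FIPPP05,Re08}. Constant memory becomes sufficient if short labels can be stored at the nodes \cite{CFIKP08}.

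Dobrev, Jansson, Sadakane and Sung \cite{DJSS05} showed that nothing needs to be stored, provided that the port numbers are chosen with care. Under their numbering an {\em oblivious} (i.e., memoryless) agent, which always leaves by the port following the one it came in by, visits all nodes with period at most $10n$. Ilcinkas \cite{Il08} then asked for the smallest function $\pi(n)$ such that some finite automaton, with a suitable numbering, explores every graph with $n$ nodes with period at most $\pi(n)$. He proved $\pi(n)\leq 4n-2$ using three states, regardless of the initial position and state. The bound was lowered to $3.75n-2$ by G\k{a}sieniec, Klasing, Martin, Navarra and Zhang \cite{GKMNZ08}, and to $3.5n$ by Czyzowicz et al.\ \cite{CDG12}; as far as we know, it has not been improved since. For oblivious agents, the period was reduced to $4\frac{1}{3}n$ in \cite{CDG12} and to $4n-2$ by Kosowski and Navarra \cite{KN12}, and a lower bound of $2.8n-O(1)$ is proved in \cite{CDG12}. For agents with memory, the only lower bound is the $2n-2$ imposed by trees.

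In this paper we settle the question, proving that
$$\pi(n)=2n-2 .$$
Thus, in the worst case, a finite automaton is as fast as an agent that holds a map of the graph. Our automaton has only two states: it remembers whether it left the previous node by the last port. It can be started at any node, and its walk is periodic from the first move. By the lower bound for oblivious agents, this one bit cannot be removed.

We then consider {\em arbitrary starts}, where an adversary also chooses the port by which the agent believes it has arrived, as could happen after a transient fault. We prove that a bounded counter is enough to recover within a constant number of moves, with no loss in the period. The bounds are collected in the following table.

\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
{\tt Agent} & {\tt Lower bound} & {\tt Previous period} & {\tt This paper}\\
\hline\hline
{\em oblivious} & $2.8n-O(1)$ \cite{CDG12} & $4n-2$ \cite{KN12} & --- \\
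\hline
{\em two states} & $2n-2$ & $4n-2$ \cite{KN12} & $2n-2$ \\
\hline
{\em finitely many states} & $2n-2$ & $3.5n$ \cite{CDG12} & $2n-2$, arbitrary start \\
\hline
\end{tabular}
\end{center}

\noindent The gap for oblivious agents remains open in general graphs. Our construction closes it, up to four moves, for bridgeless graphs of minimum degree at least three.

The automata of \cite{CDG12,GKMNZ08,Il08} traverse a spanning tree, and pay for the edges outside the tree that they try and then abandon. We use instead a family of closed trails joined by a tree, a type of tour familiar from the travelling salesman problem. As observed in \cite{CDG12}, a node lying on a one-way trail can hide any number of unused edges from the agent at no cost. Using a theorem of Fleischner \cite{Fl92}, we choose the trails so that each remaining node has {\em at most one} unused edge, and so that each node with such an edge has a neighbour of its own to warn the agent. The warning is encoded in the two port numbers of the edge between them; a pair of port numbers is used in a similar way in \cite{Il08} to recognize the root of the tree.

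One technical proof, needed only for arbitrary starts, is deferred to the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model and Terminology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Graphs and Port Numbers}

Let $G=(V,E)$ be a simple connected undirected graph with $n\geq 2$ nodes. An {\em arc} is an edge taken with one of its two directions. A {\em bridge} is an edge that lies on no cycle. A set $C\subseteq E$ is {\em even} if every node is incident with an even number of its edges, that is, if $C$ is a union of edge-disjoint cycles. We denote by $G/C$ the multigraph obtained by contracting each connected component of $(V,C)$ to a single node.

A {\em port numbering} assigns, at each node of degree $d$, the numbers $1,\ldots,d$ to the incident edges. The numbers at the two ends of an edge are unrelated. If $d\geq 2$, we call port $d$ {\em last} and port $d-1$ {\em penultimate}. These two ports are {\em high}, and the ports $1,\ldots,d-2$ are {\em low}. Two high ports are {\em of the same kind} if both are last or both are penultimate. None of these terms applies to the port of a node of degree one.

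\subsection{Agent and Period}

As in \cite{CDG12,GKMNZ08,Il08}, the agent is a Mealy automaton, with a finite set of states and a transition function $f$ that do not depend on the graph. When it enters a node of degree $d$ by port $i$ in state $s$, it computes $(s',j)=f(s,i,d)$, changes to state $s'$, and leaves by port $j$. It cannot mark nodes or edges. The agent is {\em oblivious} if it has a single state. The oblivious agent with $j=(i \bmod d)+1$ is called the {\em right-hand rule}.

A {\em configuration} consists of a node, an entry port and a state. In a {\em normal start}, the agent is placed at any node in any state; having no entry port, it acts as if it had entered by port $d$. (Any other fixed convention reduces to this one by renaming the ports.) In an {\em arbitrary start}, the initial configuration is unrestricted.

In either case, the sequence of configurations eventually enters a cycle. The agent {\em explores $G$ with period $p$} if this cycle has length $p$ and every node of $G$ occurs in it.

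%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limitations and Lower Bounds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We recall the two limitations against which our algorithms will be measured. The first is folklore and concerns the period.

\begin{theorem}
\label{th:lbperiod}
Exploring a tree with $n$ nodes requires period at least $2n-2$. For $n\geq 6$, exploring the $3$-connected graph $K_{3,n-3}$ requires period at least $2n-6$. Both bounds hold whatever the port numbering and the memory of the agent.
\end{theorem}

\begin{proof}
The moves of one period form a closed walk through all the nodes. In a tree, such a walk crosses every edge in both directions. In $K_{3,n-3}$, it enters and leaves each of $n-3$ pairwise non-adjacent nodes.
\end{proof}

The second concerns the memory.

\begin{theorem}[Czyzowicz et al.\ \cite{CDG12}]
\label{th:lbmemory}
Consider an oblivious agent that can explore every graph under some port numbering. For every $n$ there is a graph with $n$ nodes in which its period is at least $2.8n-O(1)$ under every numbering that allows it to explore.
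\end{theorem}

\noindent In other words, a period of $2n-2$ calls for at least one bit. The obstruction is visible on five nodes. To explore stars, an oblivious agent must permute the ports of each node cyclically. In $K_{2,3}$ it therefore never turns back at a node of degree two, and it either stays on a $4$-cycle or traverses all $12$ arcs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimal Periodic Explorations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove that both limitations can be met at once. We begin with the notion of {\em skeleton}, from which we derive the port numbers and the tour. We then present two algorithms that follow this tour, one for normal starts and one for arbitrary starts.

%------------------------------------------------------------
\subsection{Skeletons}

Let $C$ be an even set of edges. A node is {\em covered} if it is incident with an edge of $C$, and {\em uncovered} otherwise. A {\em thread} is a path $w_0,w_1,\ldots,w_{r+1}$, with $r\geq 1$, such that:
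\begin{itemize}
\item $w_0$ and $w_{r+1}$ are covered, and $w_1,\ldots,w_r$ are uncovered;
\item no edge of the path is a bridge, and all other edges at $w_1,\ldots,w_r$ are bridges.
\end{itemize}
We call $w_1,\ldots,w_r$ {\em thread nodes}. A node all of whose edges are bridges is a {\em bridge node}; it is necessarily uncovered.

A {\em skeleton} of $G$ consists of an even set $C$, a set $T\subseteq E\setminus C$, and a direction for each thread, with the following properties.
\begin{itemize}
\item[(S1)] $C$ is the union of two forests.
\item[(S2)] $T$ is a spanning tree of $G/C$.
\item[(S3)] Every uncovered node is a thread node or a bridge node.
\item[(S4)] No two threads start at the same node.
\item[(S5)] $T$ contains all bridges, and all edges of each thread except possibly the final one.
\end{itemize}

To construct a skeleton we use the following result.

\begin{theorem}[Fleischner \cite{Fl92}]
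\label{th:fleischner}
Every bridgeless simple graph of minimum degree at least three has a spanning subgraph in which all degrees are even and positive.
\end{theorem}

\begin{theorem}
\label{th:skeleton}
Every connected graph has a skeleton, and one can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $G^\circ$ be $G$ without its bridges; no node has degree one in $G^\circ$. We proceed in four steps.

{\em Covering the nodes of large degree.}
Discard the isolated nodes of $G^\circ$, and identify each node of degree two with one node of a new copy of $K_4$. Every component of the resulting graph is simple, bridgeless and of minimum degree at least three. Apply Theorem~\ref{th:fleischner} to each component, and decompose the subgraph obtained into edge-disjoint cycles. Each cycle lies either in $G^\circ$ or in one of the new copies. Let $C$ be the union of those lying in $G^\circ$. Then $C$ is even, and it covers every node of degree at least three in $G^\circ$.

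{\em Making the threads acyclic.}
Let $B$ be the set of edges of $G^\circ$ with an uncovered end; it is disjoint from $C$. While $B$ contains a cycle, add this cycle to $C$ and update $B$. Each addition keeps $C$ even and covers a new node, so the process stops with $B$ a forest.

An uncovered node now has degree zero or two in $G^\circ$. In the first case it is a bridge node. In the second, follow $B$ from it in both directions until covered nodes are reached. Since $B$ is a forest, this yields a thread, and (S3) holds. Root each tree of $B$ at a covered node. Thread nodes have degree two in $B$ and are not roots, so every thread can be directed towards the root. The first edge of a thread then joins its starting node to the parent of that node. Distinct threads share no edge, and (S4) follows.

{\em Thinning $C$.}
Fix a maximal forest $F\subseteq C$. While $C\setminus F$ contains a cycle, delete this cycle from $C$. The set $C$ stays even. Since $F$ is kept, the covered nodes do not change, and neither do the threads. At the end, (S1) holds.

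{\em Choosing $T$.}
Take all edges of all threads except the final ones. In $G/C$ they form paths that hang from the contracted components and are otherwise disjoint; hence they form a forest. Extend it to a spanning tree $T$ of $G/C$. A bridge of $G$ is a bridge of $G/C$, so it belongs to $T$. This gives (S2) and (S5).

The only step not obviously polynomial is the use of Theorem~\ref{th:fleischner}. Add $\lfloor d/2\rfloor-1$ loops at each node of degree $d$, and ask for a subgraph in which that node has degree exactly $2\lfloor d/2\rfloor$. Without their loops, the solutions are precisely the subgraphs sought. This prescribed-degree problem reduces to perfect matching \cite{LP86}.
\end{proof}

Fix a skeleton. The edges outside $C\cup T$ are {\em unused}. Suppose that the final edge $w_rw_{r+1}$ of a directed thread is unused. We then call $w_r$ a {\em tip} and $w_{r-1}w_r$ its {\em signal edge}; if moreover $r=1$, we call the covered node $w_0$ an {\em anchor}.

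By (S3) and (S5), a tip has exactly one unused edge, and the other uncovered nodes have none. By (S4), an anchor is incident with exactly one signal edge, and the other covered nodes with none. All signal edges belong to $T$.

%------------------------------------------------------------
\subsection{Port Numbers and Tour}
\label{sec:ports}

Choose an Euler circuit in each component of $(V,C)$ that has edges, and direct the edges of $C$ along these circuits. A {\em passage} through a node $v$ is a pair $(a,b)$ of consecutive edges of a circuit, with $a$ entering $v$ and $b$ leaving it. At each covered node choose one passage, called {\em principal}. Finally, choose a root in each tree of the forest $(V,T)$; from now on, parents and depths refer to this rooted forest.

The ports are numbered by three rules. The choices that they leave open can be made arbitrarily.

\medskip
\noindent{\bf Rule 1 (covered nodes).}
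Let $(a_1,b_1),\ldots,(a_k,b_k)$ be the passages through $v$, the first being principal. Number the edges at $v$ in the following order:
$$
\langle\,\text{non-signal edges of } T,\ \ b_1,\ \ a_2,b_2,\ \ldots,\ a_k,b_k,\ \ \text{unused edges},\ \ a_1,\ \ \text{signal edge (if any)}\,\rangle .
$$

\noindent{\bf Rule 2 (thread nodes).}
In a directed thread $w_0,\ldots,w_{r+1}$, the bridges at $w_1,\ldots,w_r$ receive the low ports. At $w_r$, the edge to $w_{r-1}$ is penultimate and the edge to $w_{r+1}$ is last. For $j=r-1,\ldots,1$, the edge $w_jw_{j+1}$ receives at $w_j$ the last port if it is a signal edge, and otherwise the port of the same kind as its port at $w_{j+1}$. The edge $w_{j-1}w_j$ receives the other high port of $w_j$.

\medskip
\noindent{\bf Rule 3 (bridge nodes).}
Treat the bridge nodes in order of increasing depth. Let $v$ be one of degree $d\geq 2$ that is not a root, and let $e$ be the edge to its parent. If the parent is a bridge node at which $e$ has a high port, then $e$ receives at $v$ the port of the same kind. Otherwise, $e$ receives port $1$ if $d=2$, and a low port if $d\geq 3$.

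\medskip
Let $A$ consist of the directed edges of $C$ and both arcs of each edge of $T$. For an arc of $A$ entering a node of degree $d$ by port $i$, its {\em successor} is the arc leaving that node by port $(i\bmod d)+1$, with one exception: at a tip, port $d-1$ is followed by port $1$.

\begin{lemma}
\label{lm:tour}
The successor map arranges the arcs of $A$ into a single closed walk $W$. At every node, the arc leaving by port $1$ belongs to $W$.
\end{lemma}

\begin{proof}
Consider a covered node, and let $t_1,\ldots,t_h$ be its edges of $T$, in the cyclic order of the ports starting after $a_1$. By Rule 1, the transitions at this node are
$$
a_1\to t_1,\quad t_1\to t_2,\quad\ldots,\quad t_h\to b_1, \qquad\text{and}\qquad a_j\to b_j \quad (2\leq j\leq k),
$$
where the first group is $a_1\to b_1$ if $h=0$. At an uncovered node, the edges of $T$ have ports $1,\ldots,d$, or $1,\ldots,d-1$ if the node is a tip, and the transitions permute them cyclically.

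For $T'\subseteq T$, define transitions by the same description, omitting the edges of $T\setminus T'$. We show by induction on $|T'|$ that they form exactly one closed walk in each component of $(V,C\cup T')$, an isolated node having the empty walk. If $T'=\emptyset$, the non-empty walks are the Euler circuits. Now add to $T'$ an edge $e=xy$ of $T$. By (S2), $x$ and $y$ were in different components. At each of them, either one transition $g\to g'$ is replaced by $g\to e$ and $e\to g'$, or the node was isolated and receives the transition $e\to e$. The new walk thus goes from $x$ to $y$, follows the whole old walk of $y$, returns to $x$, and follows the whole old walk of $x$. This completes the induction. Since $(V,C\cup T)$ is connected, the first statement follows.

At a covered node, port $1$ belongs to an edge of $T$ or to $b_1$. At an uncovered node it belongs to an edge of $T$, because the unused edge of a tip has port $d\geq 2$. This proves the second statement.
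\end{proof}

The tour $W$ departs from the right-hand rule only when it enters a tip by the signal edge. The next lemma shows that these moments can be recognized.

\begin{lemma}
\label{lm:signal}
An arc of $W$ leaves by a last port and enters by a penultimate port if and only if it is a signal edge directed towards its tip.
\end{lemma}

\begin{proof}
By Rules 1 and 2, a signal edge is penultimate at its tip and last at its other end, so the statement holds for its two arcs. An arc of $C$ leaves a node as one of the edges $b_j$, which precede $a_1$ and hence are not last.

It remains to consider a non-signal edge $e$ of $T$. Suppose that both its ports are high. Neither end is covered, since there $e$ would precede both $b_1$ and $a_1$. If $e$ is not a bridge, it joins two consecutive thread nodes, and its ports are of the same kind by Rule 2. If $e$ is a bridge, neither end is a thread node, since there its port would be low. Both ends are then bridge nodes, and the ports are of the same kind by Rule 3. So $e$ is never last at one end and penultimate at the other.
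\end{proof}

%------------------------------------------------------------
\subsection{Exploration with One Bit}

Our first algorithm, {\sc Skip-a-port}, keeps one bit, {\em warned}, which records whether the previous node was left by its last port. The agent follows the right-hand rule, except that it skips the last port when it has been warned.

\begin{center}
\fbox{
\begin{minipage}{11cm}
{\sc Skip-a-port} \ (* on entering a node of degree $d$ by port $i$ *)
\begin{tabbing}
xxxx\=\kill
{\bf if} $i=d$ {\bf or} ({\em warned} {\bf and} $i=d-1$) {\bf then}\\
\> $j:=1$\\
{\bf else}\\
\> $j:=i+1$\\
{\em warned} $:=$ ($j=d$ {\bf and} $d\geq 2$)\\
leave by port $j$
\end{tabbing}
\end{minipage}
}
\end{center}

For example, take $K_{2,3}$ with sides $\{u,v\}$ and $\{x,y,z\}$. Let $C$ be the cycle $u,x,v,y$, and let $T=\{uz\}$, so that $z$ is a tip and $u$ is an anchor. The neighbours of the nodes, in the order of the ports, are
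$$
u:\langle x,y,z\rangle,\qquad x:\langle v,u\rangle,\qquad v:\langle y,z,x\rangle,\qquad y:\langle u,v\rangle,\qquad z:\langle u,v\rangle .
$$
The agent is warned only on the move from $u$ to $z$, and it turns back there. It repeats the walk $u,x,v,y,u,z$ with period $6$, where an oblivious agent needs $12$.

\begin{theorem}
\label{th:correct}
Let the ports of $G$ be numbered by Rules 1--3. After any normal start, Algorithm {\sc Skip-a-port} follows $W$ from its first move, and explores $G$ with period $|A|$.
\end{theorem}

\begin{proof}
Whatever the initial state, the first move is by port $1$, and it is an arc of $W$ by Lemma~\ref{lm:tour}. Suppose that the agent has just traversed an arc of $W$. Then {\em warned} is true exactly if that arc left by a last port. By Lemma~\ref{lm:signal}, the condition ``{\em warned} and $i=d-1$'' therefore holds exactly if the agent has entered a tip by port $d-1$. So the next move is the successor of that arc, and by induction the agent follows $W$ forever.

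The configuration after a move is determined by the arc traversed. Hence the period is $|A|$. By Lemma~\ref{lm:tour}, every node is visited.
\end{proof}

It remains to bound the length of the tour.

\begin{theorem}
\label{th:cost}
The tour $W$ has $|A|\leq 2n-2$ arcs.
\end{theorem}

\begin{proof}
Let $q$ be the number of components of $(V,C)$, isolated nodes included. A forest contained in $C$ has at most $n-q$ edges, so $|C|\leq 2(n-q)$ by (S1). By (S2), $|T|=q-1$. Thus
$$|A|=|C|+2|T|\leq 2(n-q)+2(q-1)=2n-2 .$$
\end{proof}

Combining Theorems \ref{th:skeleton}, \ref{th:correct} and \ref{th:cost} with the lower bounds of Theorems \ref{th:lbperiod} and \ref{th:lbmemory}, we obtain our main result.

\begin{theorem}
\label{th:main}
Every connected graph with $n\geq 2$ nodes has a port numbering, computable in polynomial time, under which the two-state automaton {\sc Skip-a-port} explores it with period at most $2n-2$ from every normal start. Consequently $\pi(n)=2n-2$, and one bit of memory is necessary and sufficient to achieve this period in all graphs.
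\end{theorem}

The bit is used only at the tips, and in some graphs there are none.

\begin{theorem}
\label{th:oblivious}
Suppose that no node of $G$ is incident with exactly two non-bridge edges, as is the case if $G$ is bridgeless with minimum degree at least three. Then, under Rules 1--3, the right-hand rule explores $G$ with period at most $2n-2$ from every normal start.
\end{theorem}

\begin{proof}
There are no thread nodes, hence no tips, and the successor map is the right-hand rule. The claim follows from Lemma~\ref{lm:tour} and Theorem~\ref{th:cost}.
\end{proof}

\noindent By Theorem~\ref{th:lbperiod}, this is optimal up to four moves even for $3$-connected graphs.

%------------------------------------------------------------
\subsection{Exploration from an Arbitrary Start}

After an arbitrary start, {\sc Skip-a-port} may circulate forever on arcs outside $W$. By Lemma~\ref{lm:tour}, however, port $1$ always leads back to $W$. The difficulty is only to know when to take it. We resolve this by making $W$ itself use port $1$ frequently, so that an agent that has not used it for a while knows that it is lost.

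Call a sequence of consecutive moves {\em quiet} if none of them leaves by port $1$.

\begin{lemma}
\label{lm:quiet}
The principal passages and the choices left open by Rules 1--3 can be fixed, in polynomial time, so that every quiet sequence of moves along $W$ has length at most $34$.
\end{lemma}

\noindent We prove this in the Appendix, without trying to optimize the constant. The second algorithm adds to the first a variable {\em count} $\in\{0,\ldots,34\}$.

\begin{center}
\fbox{
\begin{minipage}{11cm}
{\sc Skip-and-recover} \ (* on entering a node of degree $d$ by port $i$ *)
\begin{tabbing}
xxxx\=\kill
{\bf if} $i=d$ {\bf or} ({\em warned} {\bf and} $i=d-1$) {\bf or} {\em count} $=34$ {\bf then}\\
\> $j:=1$; \ {\em count} $:=0$\\
{\bf else}\\
\> $j:=i+1$; \ {\em count} $:=$ {\em count} $+\,1$\\
{\em warned} $:=$ ($j=d$ {\bf and} $d\geq 2$)\\
leave by port $j$
\end{tabbing}
\end{minipage}
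}
\end{center}

\begin{theorem}
\label{th:stabilizing}
Let the ports of $G$ be numbered as in Lemma~\ref{lm:quiet}. After an arbitrary start, Algorithm {\sc Skip-and-recover} follows $W$ from its $35$th move at the latest, and explores $G$ with period at most $2n-2$. This period is optimal in the worst case.
\end{theorem}

\begin{proof}
Every move not by port $1$ increases {\em count}, so one of the first $35$ moves is by port $1$. That move is an arc of $W$, and after it {\em warned} is false and {\em count} is $0$.

From then on, {\em count} is the number of moves made since port $1$ was last taken. As long as the agent follows $W$, Lemma~\ref{lm:quiet} shows that {\em count} $=34$ only when the next arc of $W$ leaves by port $1$. Hence the counter never changes a decision, and the agent follows $W$ as in Theorem~\ref{th:correct}. Its configuration is determined by its position on $W$, so the period is $|A|\leq 2n-2$. Optimality follows from Theorem~\ref{th:lbperiod}.
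\end{proof}

This agent has at most $2\cdot 35=70$ states, and so fits in seven bits.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\newpage
\appendix
\begin{center}
{\Large\bf APPENDIX}
\end{center}

\section{Proof of Lemma \ref{lm:quiet}}

We bound separately the quiet moves made along the circuits and those made along $T$.

\medskip
\noindent{\bf Choice of the principal passages.}
Let $e_1,\ldots,e_\ell$ be one of the Euler circuits, and form the {\em pairs} $\{e_{2j-1},e_{2j}\}$ for $1\leq j\leq\lfloor \ell/2\rfloor$. Any $q\geq 1$ pairs contain $2q$ edges, which by (S1) touch at least $q+1$ nodes. By Hall's theorem, we can assign distinct nodes to the pairs, each node being incident with an edge of its pair; such an assignment is found by bipartite matching. At each assigned node, let the principal passage be one that uses an edge of its pair. At the other covered nodes, choose it arbitrarily.

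\begin{claim}
\label{cl:circuit}
A quiet sequence along $W$ that begins with an arc of $C$ has at most $6$ moves.
\end{claim}

\begin{proof}
Any four cyclically consecutive edges of a circuit include a whole pair. Hence one of any five consecutive passages is principal. After an arc of $C$, the tour follows the circuit until it enters some node by the edge $a_1$ of the principal passage. This takes at most five moves, counting the first arc. If that node is not an anchor, then $a_1$ is last and the next move is by port $1$. If it is an anchor, the next move is along the signal edge, and the one after leaves the tip by port $1$.
\end{proof}

\noindent{\bf Choice of the low ports.}
We alternate according to depth, as in the usual proof of Sekanina's theorem that the cube of a tree is Hamiltonian \cite{Se60}. Divide the rooted forest $(V,T)$ into {\em bands} of five levels: a node of depth $h$ is in band $\lfloor h/5\rfloor$.

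At every node, the low ports held by edges of $T$ form an initial segment $1,\ldots,t$, and Rules 1--3 allow the edge to the parent, whenever its port is low, to take any of them. In that case, give it port $1$ if the node is in an even band, and port $t$ if it is in an odd band. At bridge nodes this choice is made while Rule 3 is applied.

\begin{claim}
\label{cl:tree}
A quiet sequence along $W$ that uses only edges of $T$ has at most $28$ moves.
\end{claim}

\begin{proof}
The tour turns back along an edge of $T$ only at an uncovered node having a single edge of $T$, and that edge has port $1$. The sequence is therefore a path in the rooted forest: an ascending part followed by a descending part, either of which may be empty. We show that each part has at most $14$ edges.

Fix one of the two parts. Call a band {\em blocking} if it is even and the part ascends, or if it is odd and the part descends. Let $v$ be an inner node of the part lying in a blocking band. We first show that
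\begin{equation}
\label{eq:high}
v \text{ is uncovered, and the path leaves it by a high port.}
\end{equation}

Suppose that the part ascends. It leaves $v$ by the edge to the parent. If the port of this edge were low, it would be port $1$; so it is high. At a covered node, the only edge of $T$ with a high port is the signal edge, and the tour leaves by it only after entering by $a_1\in C$. So $v$ is uncovered.

Suppose that the part descends. It enters $v$ by the edge from the parent, whose port is not last because the sequence is quiet. If this port is penultimate, then $v$ is uncovered by Rule 1; as the path does not leave by port $1$, it leaves by the last port. If this port is low, it is port $t$. At a covered node it would be followed by $b_1\in C$; so $v$ is uncovered, $t=d-2$, and the path leaves by the penultimate port. This proves (\ref{eq:high}).

Now let $x$ and $y$ be consecutive inner nodes of the part, in this order, both in a blocking band. By (\ref{eq:high}), both are uncovered and the port of $xy$ at $x$ is high; moreover, it is not port $1$.
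\begin{itemize}
\item If $x$ is a thread node, then $xy$ is an edge of its thread, so $y$ is a thread node too. The edge $xy$ is not a signal edge, since either arc of a signal edge is followed by port $1$. By Rule 2, its two ports are of the same kind.
\item If $x$ and $y$ are bridge nodes, the two ports are again of the same kind. When $x$ is the parent, this is prescribed by Rule 3. When $x$ is the child, its edge to the parent has a high port other than $1$, which Rule 3 gives only by copying the kind from the parent.
\end{itemize}
In both cases $y$ is not entered by its last port, since the sequence is quiet. So $x$ is left by its penultimate port, and $y$ is entered by its penultimate port and left by its last port.

It follows that, among the inner nodes in a blocking band, no three consecutive ones are all thread nodes or all bridge nodes, and a thread node is never followed by a bridge node. A blocking band thus contains at most four inner nodes of the part. The inner nodes therefore cannot span a whole blocking band, and so they meet at most one non-blocking band. Their number is at most $4+5+4=13$, and the part has at most $14$ edges.
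\end{proof}

Finally, split any quiet sequence along $W$ just before its first arc of $C$, if it has one. By Claims \ref{cl:tree} and \ref{cl:circuit}, its length is at most $28+6=34$. This proves Lemma~\ref{lm:quiet}. \hfill $\square$

\end{document}
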